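\documentclass[12pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[subsection]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\newenvironment{para}[1]{\par\medskip\refstepcounter{lemma}\noindent
  \textbf{\thelemma\ #1}\ \ignorespaces}{\par\medskip}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\ord}{\operatorname{ord}}

\begin{document}

\title{The vanishing levels of the\\[4pt] log-signature of a polygon}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The log-signature of a polygonal path with edges $v_1,\dots,v_m$ is the
Baker--Campbell--Hausdorff series $\log(e^{v_1}\cdots e^{v_m})$. Suppose that
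$m\geq2$ and that no two consecutive edges are collinear. Friz, Lyons, and
Seigal showed that, starting from any level $n_1$, a nonzero term must appear
by some level $n_2(n_1,m)$. We determine this function exactly for large
$n_1$, and up to a constant factor for all $n_1$. The main result is that
above a level polynomial in $m$, a homogeneous term vanishes if and only if
its level is even and the path is a palindrome. The proof expands the series
at the corners of the path, and turns the vanishing of one term into a linear
relation between logarithms of algebraic functions. At arbitrary levels, we
show that $2m$ consecutive terms can never vanish, whereas
$\lfloor m/2\rfloor$ can. For axis-parallel paths the bound on the first
nonzero term is exact, and is attained by Uhrig's decoupling sequence.
\end{abstract}

\tableofcontents

\setcounter{section}{-1}
\section{Introduction}

This paper determines which high-order terms of the logarithm of a product of
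exponentials can be zero. We first recall where the question arises and what
is known about it, and then state the results and outline the proofs.

\subsection{Background and motivation}

\begin{para}{Contexts of log-signatures.}
By a \emph{polygon} we mean a piecewise linear path, not necessarily closed,
in a real vector space $V$. It is given by its list of edges
$\gamma=(v_1,\dots,v_m)$. Its \emph{signature} and \emph{log-signature} are
the tensor series
$$
S(\gamma)=e^{v_1}\cdots e^{v_m},\qquad
L(\gamma)=\log S(\gamma)=\sum_{k\geq1}L_k(\gamma),\quad
L_k(\gamma)\in V^{\otimes k}.
$$
The index $k$ is the \emph{level}. The polygon is \emph{reduced} if its edges
are nonzero and no two consecutive edges are collinear. Vanishing levels occur
in several subjects.

--- \emph{Iterated integrals} \cite{Chen}. The signature determines a
rectifiable path up to tree-like equivalence \cite{HL}. The number of levels
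needed to tell two paths apart is the first nonzero level of one path followed
by the reverse of the other.

--- \emph{Splitting methods} \cite{HLW}. A splitting method is a polygon with
edges parallel to the axes, and its log-signature is the modified vector
field. If the method is a \emph{palindrome}, $v_i=v_{m+1-i}$, then all even
levels vanish.

--- \emph{Dynamical decoupling} \cite{Uhrig}. Here one chooses the lengths of
the edges so that two products of exponentials agree to as high a level as
possible.
\end{para}

\begin{para}{The function of Friz, Lyons, and Seigal.}
For two edges, the coefficients of $L(\gamma)$ are given by Goldberg's
formula \cite{Goldberg}. For more edges there are free parameters, and these
can be tuned to produce cancellations. Lyons and Sidorova \cite{LS} proved for
large classes of paths that the log-signature has finite radius of
convergence, and Friz, Lyons, and Seigal \cite{FLS} proved that a rectifiable
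path with only finitely many nonzero levels is a straight line, up to
tree-like equivalence.

For polygons, \cite{FLS} contains a uniform statement. Given $n_1\geq1$ and
$m\geq2$, there is a least integer $n_2=n_2(n_1,m)\geq n_1$ such that no
reduced polygon with $m$ edges satisfies
$$
L_{n_1}=L_{n_1+1}=\dots=L_{n_2}=0 .
$$
Some small values are computed there, such as $n_2(2,2)=2$ and $n_2(3,2)=3$.
To our knowledge, neither the values of this function nor its order of growth
have been determined in general. In particular it has not been known whether a
polygon with a fixed number of edges can be tuned to kill a prescribed high
level.
\end{para}

\subsection{Present contributions}

\begin{para}{High levels.}
The main result says that it cannot, except by symmetry.

\medskip\noindent\textbf{Theorem~\ref{thm:main}.}
\emph{There is an absolute constant $C$ with the following property. Let
$\gamma$ be a reduced polygon with $m\geq2$ edges, and let $k\geq Cm^{23}$.
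Then $L_k(\gamma)=0$ if and only if $k$ is even and $\gamma$ is a palindrome.}

\medskip\noindent
Hence, for $n_1\geq Cm^{23}$, we have $n_2(n_1,m)=n_1+1$ when $n_1$ is even
and $m$ is odd, and $n_2(n_1,m)=n_1$ in all other cases
(Corollary~\ref{cor:exact}).
\end{para}

\begin{para}{Proofs: corners, dilations, and logarithms.}
Developing a path into a matrix group is a standard tool \cite{HL},
\cite{LS}, \cite{LX}. The singularities of the matrix logarithm show that
infinitely many levels are nonzero, but they do not control a single level.
We therefore begin by trading one vanishing level for many conditions on a
different object.

Choose a height function for which the polygon ends at its initial height. The
coefficients of $L(\gamma)$ then have generating functions which are sums of
exponentials indexed by sequences of corners, in the manner of Brion's
formula \cite{Brion}. Part of this expansion is encoded by an element $w$ of a
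free product, which we call the \emph{corner word}. At a high level $k$, two
terms of the expansion can cancel only if their sequences of heights are
proportional. So $L_k=0$ forces many coefficients of
$$
\sum_{\lambda}\lambda^k\log w_\lambda
$$
to vanish, where $w_\lambda$ is the corner word of the dilated polygon
$\gamma/\lambda$. We develop this expression into $\mathrm{SL}_2$. A zero
estimate in the style of Shidlovskii \cite{Shidlovskii} and the monodromy
argument behind Ostrowski's theorem \cite{Ostrowski} show that the term
$\lambda=1$ can only be cancelled by the term $\lambda=-1$. This cancellation
is the palindrome condition.
\end{para}

\begin{para}{Arbitrary levels.}
Low levels can vanish without symmetry, but not too many in a row.

\medskip\noindent\textbf{Theorem~\ref{thm:gap}.}
\emph{The log-signature of a reduced polygon with $m\geq2$ edges does not
vanish at $2m$ consecutive levels. For $m\geq3$ and all $n_1\geq1$,}
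$$
\max\big(n_1,\lfloor m/2\rfloor+1\big)\ \leq\ n_2(n_1,m)\ \leq\ n_1+2m-1 .
$$
Thus $n_2(n_1,m)$ has order of magnitude $n_1+m$. For $n_1=1$ the upper bound
improves to $m$, and for axis-parallel polygons to $\lfloor m/2\rfloor$
(Proposition~\ref{prop:depth}).
\end{para}

\begin{para}{Examples.}
Section~\ref{sec:examples} contains the polygons which give the lower bounds.
The axis-parallel ones are essentially known: they are a form of Uhrig's pulse
sequence \cite{Uhrig}, whose cancellation property for arbitrary operators was
proved by Yang and Liu \cite{YL}. We derive them from a lemma which also gives
polygons inscribed in a parabola. We end with the questions that remain open
at low levels.
\end{para}

\section{Preliminaries}

\subsection{Polygons}

\begin{para}{Terminology.}
The space $V$ is finite-dimensional. A reduced polygon $(v_1,\dots,v_m)$ is
\emph{cyclically reduced} if $m\geq2$ and $v_m,v_1$ are not collinear. It is a
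\emph{lasso} if it has the form $(u_1,\dots,u_j,v,-u_j,\dots,-u_1)$. An
\emph{axis polygon} is one whose edges are multiples of vectors in a fixed
basis. The \emph{depth} of $\gamma$ is the least $k$ with $L_k(\gamma)\neq0$.
It is also the first positive level at which $S(\gamma)$ is nonzero, and it
does not change when $S(\gamma)$ is conjugated.
\end{para}

\begin{para}{Projection to the plane.}\label{project}
Signatures and log-signatures commute with linear maps. If $\gamma$ is
reduced, then its image under a generic linear map $V\to\R^2$ is reduced, and
the image is a palindrome only if $\gamma$ is. To prove that a level is
nonzero, we may therefore assume $V=\R^2$.
\end{para}

\begin{lemma}\label{lem:cyclic}
Let $\gamma$ be a reduced polygon with $m\geq2$ edges which is not a lasso.
Then $S(\gamma)$ is conjugate, by the signature of a polygon, to the signature
of a cyclically reduced polygon with at most $m$ edges, all parallel to edges
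of $\gamma$.
\end{lemma}

\begin{proof}
Remove pairs of opposite edges from the two ends as long as possible. At least
two edges remain. If the first and last are still collinear, then at least
three remain. Move the first edge to the end and add it to the last. The sum
is nonzero, and the result is cyclically reduced.
\end{proof}

\subsection{Polynomial developments}

\begin{para}{Developments.}
A linear map $A$ from $V$ to a matrix algebra extends multiplicatively to
tensors. The \emph{development} of a tensor series $f=\sum f_k$ is
$f(t)=\sum A(f_k)t^k$. We write $W(t)$ for the development of $S(\gamma)$, and
use two maps $A$ for which $W(t)$ is a polynomial.
\end{para}

\begin{para}{The plane development.}\label{dev3}
For $V=\R^2$ put $\langle u,v\rangle=\det(u,v)$, and let $A(v)$ act on
$\R^2\oplus\R$ by
$$
A(v)(x,c)=\big(cv,\langle v,x\rangle\big).
$$
This is the classical irreducible pencil of nilpotent $3\times3$ matrices. The
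square $Q(v)=A(v)^2$ sends $(x,c)$ to $(\langle v,x\rangle v,0)$, and
$A(v)^3=0$. Hence $\det W=1$, and $W$ and $W^{-1}$ have degree at most $2m$.
Furthermore,
\begin{gather}
\tr\big(Q(v_1)\cdots Q(v_n)\big)=\langle v_1,v_2\rangle\cdots
\langle v_{n-1},v_n\rangle\langle v_n,v_1\rangle,\label{eq:trace}\\
Q(u)Q(v)Q(u)=-\langle u,v\rangle^2Q(u).\label{eq:QQQ}
\end{gather}
\end{para}

\begin{para}{The axis development.}\label{dev2}
For $\alpha\in\R$ put $e_\alpha=(1,\alpha)$, and define $N_\alpha$ on $\R^2$
by $N_\alpha x=\langle e_\alpha,x\rangle e_\alpha$. Then $N_\alpha^2=0$. A
product $N_{\alpha_1}\cdots N_{\alpha_n}$ is nonzero when consecutive indices
are distinct, and has nonzero trace when in addition $\alpha_n\neq\alpha_1$.
The axis development sends the $i$th basis vector of $V$ to $N_i$. For an axis
polygon each edge then contributes a factor of degree one, and $\det W=1$.
\end{para}

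\begin{lemma}\label{lem:trace}
Let $\gamma$ be a reduced polygon with $m\geq2$ edges which is not a lasso. In
the plane development, $\tr W(t)$ is nonconstant, of degree at most $2m$. In
the axis development of an axis polygon, it is nonconstant, of degree at most
$m$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:cyclic} we may assume that $\gamma$ is cyclically reduced,
with $n\leq m$ edges. The coefficient of $t^{2n}$, respectively $t^n$, is then
nonzero, by \eqref{eq:trace}, respectively \ref{dev2}.
\end{proof}

\subsection{Lassos}

The development of a lasso has constant trace, so lassos need an argument of
their own.

\begin{lemma}\label{lem:lasso}
If $\gamma$ is a lasso with $m\geq3$ edges, then $L_k(\gamma)\neq0$ for all
$k\geq2m-2$.
\end{lemma}

\begin{proof}
Assume $V=\R^2$, and write $m=2j+1$. Then
$$
L(\gamma)=e^{u_1}\cdots e^{u_j}\,v\,e^{-u_j}\cdots e^{-u_1}.
$$
For $j=1$ the level $k$ is $(\ad u_1)^{k-1}v/(k-1)!$, which is nonzero.
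Suppose $j\geq2$, and write $L(\gamma)=fe^{-u_1}$.

In the plane development we have
$Q(u)A(v)A(u)=\langle u,v\rangle Q(u)=-A(u)A(v)Q(u)$. Therefore
$(\ad A(u))^3A(v)=-6\langle u,v\rangle Q(u)$, and the development of
$e^{u_j}ve^{-u_j}$ has degree $4$, with leading coefficient a nonzero multiple
of $Q(u_j)$. By \eqref{eq:QQQ}, each further conjugation raises the degree by
$4$. It follows that $f(t)$ has degree $4j-2$, with leading coefficient
$cQ(u_1)Q(u_2)$ for some $c\neq0$.

Let $k\geq4j$, and choose a linear form $\chi$ with $\chi(u_1)=1$. Evaluate
$$
L_k(\gamma)=\sum_a f_a\,\frac{(-u_1)^{k-a}}{(k-a)!}
$$
by applying $A$ to the first $4j$ tensor factors and $\chi$ to the others.
Every monomial of $f$ consists of the letter $v$ and $2j-1$ powers of single
letters, so any $4j$ consecutive letters in it contain a cube. Thus the terms
with $a\geq4j$ give zero. The term $a=4j-1$ gives zero since $A(f_a)=0$, and
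the terms with $a\leq4j-3$ give zero since $A(u_1)^3=0$. The remaining term
gives a nonzero multiple of $Q(u_1)Q(u_2)Q(u_1)$, which is nonzero.
\end{proof}

\section{Corner words}

\subsection{The corner word of a polygon}

\begin{para}{Set-up.}\label{setup}
Let $X,Y$ be a basis of $V=\R^2$, and let $\gamma$ be a polygon starting at
the origin. We call the $X$-coordinate the \emph{height}, and assume that
$\gamma$ ends at height $0$. Let $H$ be the set of heights of the vertices, so
that $0\in H$ and $|H|\leq m$. An edge $aX+bY$ is \emph{flat} if $a=0$.
Otherwise it is \emph{sloping}, with slope $s=b/a$. We assume that all slopes
are nonzero.

Every plane polygon satisfies these conditions in a suitable basis: take $Y$
such that the total displacement lies in $\R Y$, and take $X$ not parallel to
$Y$ or to any edge.
\end{para}

\begin{para}{Definition.}
Introduce letters $U_\alpha$ and $Z_\alpha$ of height $\alpha$, for each
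$\alpha\in\R$. We work with noncommutative series in these letters, subject to
the rule that the product of two letters of the same height is zero. The
nonzero words of length $r$ are indexed by pairs $(h,I)$. Here
$h\in\R^r$ is the sequence of heights, which is \emph{alternating} in the
sense that $h_i\neq h_{i+1}$, and $I$ is the set of positions occupied by a
$Z$. We write $f_{h,I}$ for the corresponding coefficient of a series $f$.

The \emph{corner word} $w$ of $\gamma$ is the ordered product of the factors
$$
\begin{array}{ll}
(1-sU_\alpha)(1+sU_\beta) & \text{for an edge of slope $s$ from height
$\alpha$ to height $\beta$,}\\[2pt]
1+bZ_\alpha & \text{for a flat edge $bY$ at height $\alpha$.}
\end{array}
$$
\end{para}

\begin{para}{Syllables.}\label{syllables}
A \emph{syllable} of height $\alpha$ is an element $1+\kappa U_\alpha+bZ_\alpha$
other than $1$. Syllables of the same height multiply by adding their linear
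parts. A nonempty product of syllables with alternating heights is never $1$,
since its top-degree part is nonzero. So the syllables generate a free product
of abelian groups, one for each height.

Suppose that $\gamma$ is reduced and $m\geq2$. Let $s_1,\dots,s_n$ be the
slopes of its sloping edges, and put $s_0=s_{n+1}=0$. For $0\leq j\leq n$, let
$\alpha_j$ be the height after $j$ sloping edges, and let $b_jY$ be the flat
edge found there, with $b_j=0$ if there is none. Then
\begin{equation}\label{eq:w}
w=\prod_{j=0}^n\big(1+(s_j-s_{j+1})U_{\alpha_j}+b_jZ_{\alpha_j}\big).
\end{equation}
No factor is $1$, because $\gamma$ is reduced and $s_1,s_n\neq0$. So
\eqref{eq:w} is the normal form of $w$ in the free product. It has at most
$m+1$ syllables, and it determines $\gamma$. The reversed path
$(-v_m,\dots,-v_1)$ has corner word $w^{-1}$.
\end{para}

\begin{lemma}\label{lem:core}
If $\gamma$ is reduced and is not a lasso, then $w=gw^\circ g^{-1}$, where $g$
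has at most $m+1$ syllables, and $w^\circ$ is a product of at least two
syllables in which cyclically consecutive heights are distinct. All these
heights belong to $H$.
\end{lemma}

\begin{proof}
This is cyclic reduction in a free product. It fails only if $n$ is even and
the syllables $j$ and $n-j$ in \eqref{eq:w} are inverse to each other for all
$j<n/2$. In that case $\alpha_{n-j}=\alpha_j$ and $b_{n-j}=-b_j$, and
induction from $s_0=s_{n+1}$ gives $s_{n-j}=s_{j+1}$. The two middle sloping
edges are then opposite, so they are separated by a flat edge, and $\gamma$ is
a lasso.
\end{proof}

\begin{para}{Dilations.}
For real $\lambda\neq0$, let $w_\lambda$ be the corner word of
$(v_1/\lambda,\dots,v_m/\lambda)$. It is the image of $w$ under the
automorphism
$$
U_\alpha\mapsto U_{\alpha/\lambda},\qquad
Z_\alpha\mapsto\lambda^{-1}Z_{\alpha/\lambda}.
$$
Thus $w_\lambda=g_\lambda w_\lambda^\circ g_\lambda^{-1}$ in the situation of
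Lemma~\ref{lem:core}, and
\begin{equation}\label{eq:dilate}
(\log w_\lambda)_{h,I}=\lambda^{-|I|}(\log w)_{\lambda h,I}.
\end{equation}
\end{para}

\subsection{Expansion of the log-signature}

\begin{para}{Generating functions.}
Fix $r\geq1$ and commuting variables $\xi_1,\dots,\xi_r$. Put
$x_i=\xi_{i+1}+\dots+\xi_r$ for $0\leq i\leq r$, so that $x_r=0$. For a tensor
series $f$, let $f^{[r]}(\xi)$ be the power series obtained by sending
$$
X^{n_0}YX^{n_1}\cdots YX^{n_r}\ \longmapsto\ x_0^{n_0}x_1^{n_1}\cdots x_r^{n_r}
$$
and sending all words with a different number of $Y$'s to zero. Level $k$ of
$f$ gives the homogeneous part of degree $k-r$. We write
$\xi^I=\prod_{i\in I}\xi_i$, and put
$$
\Pi=\prod_{i\leq j}(\xi_i+\dots+\xi_j),\qquad \delta=\deg\Pi=r(r+1)/2 .
$$
\end{para}

\begin{lemma}\label{lem:expand}
There is an expansion
$$
L(\gamma)^{[r]}(\xi)=\sum_{h\in H^r}\ \sum_{q=0}^r R_{h,q}(\xi)\,e^{h\cdot\xi}
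$$
in which $R_{h,q}$ is a rational function, homogeneous of degree $q-r$, and
$\Pi R_{h,q}$ is a polynomial. For alternating $h$,
$$
R_{h,q}=\frac1{\xi_1\cdots\xi_r}\sum_{|I|=q}(\log w)_{h,I}\,\xi^I .
$$
\end{lemma}

\begin{proof}
Since $\gamma$ ends at height $0$, every word in $S(\gamma)-1$ contains a $Y$.
So $L(\gamma)^{[r]}$ is computed by the Taylor polynomial of degree $r$ of the
logarithm, and so is the part of length $r$ of $\log w$. The powers
$S(\gamma)^p$ and $w^p$ are the signature and the corner word of $\gamma$
repeated $p$ times. By linearity it is enough to prove the statement with
$S(\gamma)$ and $w$ in place of their logarithms, for a polygon which need not
be reduced.

Write the path as $a(\tau)X+b(\tau)Y$. The coefficients of the signature are
iterated integrals. Carrying out the integrations against $da$ gives
$$
S(\gamma)^{[r]}=\int_{\tau_1<\dots<\tau_r}
e^{\xi_1a(\tau_1)+\dots+\xi_ra(\tau_r)}\,db(\tau_1)\cdots db(\tau_r).
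$$
Split the domain according to the edges on which the $\tau_i$ lie. Each piece
is a product over the edges. Suppose that an edge receives the consecutive
variables $\eta_1,\dots,\eta_l$. A flat edge $bY$ at height $\alpha$
contributes $b^le^{\alpha(\eta_1+\dots+\eta_l)}/l!$. An edge of slope $s$ from
height $\alpha$ to height $\beta$ contributes
$$
s^l\sum_{p=0}^l(-1)^p\,
\frac{e^{\alpha(\eta_1+\dots+\eta_p)+\beta(\eta_{p+1}+\dots+\eta_l)}}
{\prod_{i\leq p}(\eta_i+\dots+\eta_p)\ \prod_{i>p}(\eta_{p+1}+\dots+\eta_i)} ,
$$
by the divided-difference formula for the integral of an exponential over a
simplex. After multiplying out, each term is a constant times $e^{h\cdot\xi}$,
divided by $r-q$ distinct factors of $\Pi$, where $q$ is the number of
variables on flat edges.

If $h$ is alternating, there is at most one variable on each flat edge and at
each end of a sloping edge. The variable $\xi_i$ contributes $b$ on a flat
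edge, $-s/\xi_i$ at the start of a sloping edge, and $s/\xi_i$ at its end.
These choices correspond exactly to the terms in the expansion of the product
defining $w$.
\end{proof}

\subsection{What a vanishing level says about the corner word}

\begin{lemma}\label{lem:separate}
Let $h$ run through a set of nonzero, pairwise non-proportional vectors in
$H^r$, and let $P_h(\xi)$ be polynomials of degree at most $\delta$. If
$n\geq(rm^2+1)(\delta+1)$ and $\sum_hP_h(\xi)(h\cdot\xi)^n=0$, then every
$P_h$ is zero.
\end{lemma}

\begin{proof}
Fix $h$, and an index $j$ with $h_j\neq0$. Consider the derivation
$\partial_j$, and the derivations $\beta\partial_i-\alpha\partial_j$ for which
$\alpha,\beta\in H$ and $\beta h_i\neq\alpha h_j$. There are at most $rm^2+1$
of them, and none kills $h\cdot\xi$. Every other form $h'\cdot\xi$ is killed
by one of them. Indeed, if $h'_j=0$ we take $\partial_j$. Otherwise we choose
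$i$ with $h'_jh_i\neq h'_ih_j$, and take $(\alpha,\beta)=(h'_i,h'_j)$.

The product of the $(\delta+1)$st powers of these derivations has some order
$\nu\leq n$. It kills every summand with $h'\neq h$, and hence also the
summand $h$. If $P_h=(h\cdot\xi)^aP$ with $P$ not divisible by $h\cdot\xi$,
then the image of this summand is a nonzero multiple of
$(h\cdot\xi)^{n+a-\nu}P$ modulo $(h\cdot\xi)^{n+a-\nu+1}$. So $P_h=0$.
\end{proof}

\begin{prop}\label{prop:relations}
Let $r\geq2$, and suppose that $L_k(\gamma)=0$ for some
$k\geq r+(rm^2+1)(\delta+1)$. For an alternating $h\in\R^r$, consider the
finite sums
$$
E_{h,I}=\sum_{\lambda\neq0}\lambda^k(\log w_\lambda)_{h,I}.
$$
\begin{enumerate}
\item[\rm(a)] If $I$ contains two positions of nonzero height, then
$E_{h,I}=0$.
\item[\rm(b)] Suppose there is a position $i$ with $h_i\neq0$ such that
$E_{h,I}=0$ whenever $i\in I$. Then $E_{h,I}=0$ for all $I$.
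\end{enumerate}
\end{prop}

\begin{proof}
The part of degree $k-r$ in Lemma~\ref{lem:expand} gives
$$
\sum_{h'\in H^r}\sum_q\ \Pi R_{h',q}(\xi)\,
\frac{(h'\cdot\xi)^{k-q}}{(k-q)!}=0 .
$$
The vector $h'=0$ contributes nothing. Group the others according to the line
they span, and apply Lemma~\ref{lem:separate} with $n=k-r$. The terms
belonging to each line add up to zero. For the line through $h$,
Lemma~\ref{lem:expand} and \eqref{eq:dilate} turn this into
$$
\sum_I E_{h,I}\,\xi^I\,\frac{(h\cdot\xi)^{k-|I|}}{(k-|I|)!}=0 .
$$
So the polynomial $c(\xi)=\sum_IE_{h,I}\,\xi^I/(k-|I|)!$ vanishes on the
hyperplane $h\cdot\xi=1$, and we can write $c=(1-h\cdot\xi)\,c'$. Since $c$
has degree at most one in each variable, $c'$ involves no variable $\xi_i$
with $h_i\neq0$. Hence no monomial of $c$ contains two such variables, and if
$c\neq0$ then each of them occurs in $c$. These are (a) and (b).
\end{proof}

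\section{High levels}

\subsection{Main theorem}

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ with the following property. Let $\gamma$ be
a reduced polygon with $m\geq2$ edges, and let $k\geq Cm^{23}$. Then
$L_k(\gamma)=0$ if and only if $k$ is even and $\gamma$ is a palindrome.
\end{theorem}

\begin{para}{Set-up.}\label{matrices}
Let $\gamma$ be a reduced plane polygon as in \ref{setup} which is not a
lasso. Put $H'=H\cup(-H)$, and let $\Lambda$ be the set of quotients
$\alpha/\beta$ with $\alpha\in H$ and $\beta\in H'$ both nonzero. Then
$\pm1\in\Lambda$ and $|\Lambda|\leq2m^2$. Introduce commuting variables
$u_\alpha,z_\alpha$ for $\alpha\in H'$, and represent the letters by
$$
U_\alpha\mapsto u_\alpha N_\alpha,\qquad Z_\alpha\mapsto z_\alpha N_\alpha ,
$$
with $N_\alpha$ as in \ref{dev2}. Letters of height outside $H'$ are sent to
zero. By \ref{dev2}, this representation is faithful on the group generated by
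the syllables with heights in $H'$. That group contains $w_1$ and $w_{-1}$.

Let $W_\lambda$ be the image of $w_\lambda$. It is a polynomial matrix of
degree at most $m+1$, with determinant $1$ and constant term $1$. Put
$$
T_\lambda=\tr W_\lambda,\qquad
F=\sum_{\lambda\in\Lambda}\lambda^k\log W_\lambda .
$$
The polynomial $T_\lambda$ involves only variables whose letters occur in
$w_\lambda^\circ$. For $\lambda=\pm1$, its top-degree part is a nonzero
constant times the product of the linear forms $\kappa u_\alpha+bz_\alpha$
attached to the syllables of $w_\lambda^\circ$. In particular, $T_1$ involves
every variable whose letter occurs in $w^\circ$, and $\deg T_{-1}=\deg T_1$.

Choose a point $\mathbf a$ whose coordinates are algebraically independent
over the field generated by the coefficients of the $W_\lambda$. We call the
line $t\mapsto t\mathbf a$ the \emph{generic line}. Finally, put $e=2m+4$.
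\end{para}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For a palindrome, changing the sign of all edges inverts the signature. Hence
$(-1)^kL_k=-L_k$, and the even levels vanish.

Conversely, suppose $L_k(\gamma)=0$. By \ref{project} we may assume that
$\gamma$ is a plane polygon, and by Lemma~\ref{lem:lasso} it is not a lasso.
So we are in the situation of \ref{matrices}. Let $C_1$ be the constant in
Lemma~\ref{lem:zero} below, and put $r_0=C_1m^7+e$. The condition on $k$ in
Proposition~\ref{prop:relations} holds for all $r\leq r_0$ when $C$ is large
enough, because $m^2r_0^3=O(m^{23})$. Lemma~\ref{lem:order} then provides a
variable $x$, occurring in $T_1$, such that $\partial_x^eF$ vanishes at the
origin to order greater than $C_1m^7$. By Lemma~\ref{lem:zero},
$\partial_x^eF$ is algebraic on the generic line. By
Lemma~\ref{lem:monodromy}, $k$ is even and $\gamma$ is a palindrome.
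\end{proof}

\begin{lemma}\label{lem:order}
Suppose that the conclusions of Proposition~\ref{prop:relations} hold for
$2\leq r\leq r_0$. Then there is a variable $x$, occurring in $T_1$, such that
$\partial_x^eF$ has no term of degree at most $r_0-e$.
\end{lemma}

\begin{proof}
If $h\in(H')^r$ is alternating and $r\geq2$, only the $\lambda\in\Lambda$
contribute to $E_{h,I}$. So the part of degree $r$ of $F$ is the image of the
sum of the words $(h,I)$ with coefficients $E_{h,I}$.

Suppose first that $w^\circ$ contains a letter $Z_\alpha$ with $\alpha\neq0$.
Take $x=z_\alpha$. By (a), no term of $F$ of degree at most $r_0$ is divisible
by $x^2$.

Suppose now that it does not. Then neither does any $w_\lambda^\circ$. In a
word of
$$
\log w_\lambda=g_\lambda(\log w_\lambda^\circ)g_\lambda^{-1},
$$
a $Z$ of nonzero height can therefore occur only among the first $m+1$ or the
last $m+1$ letters. For $r\geq e$, the positions $m+2$ and $m+3$ lie outside
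both ranges, and one of them has nonzero height. By (b), $F$ has no term of
degree between $e$ and $r_0$. In this case any variable occurring in $T_1$
will do.
\end{proof}

\begin{para}{Logarithms in $\mathrm{SL}_2$.}
If $T_\lambda$ is constant, then $W_\lambda$ is unipotent and $\log W_\lambda$
is a polynomial. Let $\Lambda'$ be the set of the remaining $\lambda\in\Lambda$.
For these, let $\mu_\lambda^{\pm1}$ be the eigenvalues of $W_\lambda$. Then
\begin{equation}\label{eq:log}
\log W_\lambda=(\log\mu_\lambda)B_\lambda
=\varphi(T_\lambda)\,(W_\lambda-W_\lambda^{-1}),\qquad
B_\lambda=\frac{W_\lambda-W_\lambda^{-1}}{\mu_\lambda-\mu_\lambda^{-1}} .
\end{equation}
Here $\varphi(2\cosh\ell)=\ell/(2\sinh\ell)$. The function $\varphi(T)$ is
analytic at $T=2$ and satisfies
\begin{equation}\label{eq:ode}
(T^2-4)\varphi'+T\varphi=1 .
\end{equation}
The corresponding homogeneous equation is solved by $(T^2-4)^{-1/2}$.
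\end{para}

\begin{lemma}\label{lem:zero}
There is an absolute integer $C_1$ such that, if $\partial_x^eF$ vanishes at
the origin to order greater than $C_1m^7$, then its restriction to the generic
line is an algebraic function of $t$.
\end{lemma}

\begin{proof}
Put $\Delta=\prod_{\lambda\in\Lambda'}(T_\lambda^2-4)$, a polynomial of degree
$O(m^3)$. Let $f_0(t)$ be an entry of $\Delta^e\partial_x^eF$ restricted to
the generic line, and put $f_i=D^if_0$, where $D=\Delta\,d/dt$. By
\eqref{eq:log} and \eqref{eq:ode},
$$
f_i=P_i+\sum_{\lambda\in\Lambda'}P_{i,\lambda}\,\varphi(T_\lambda)
$$
for polynomials $P_i,P_{i,\lambda}$ in $t$. For $i\leq2m^2$ they have degree
$O(m^5)$. The recursion producing the $P_{i,\lambda}$ uses only the homogeneous
part of \eqref{eq:ode}. So the algebraic functions
$\psi_\lambda=P_{0,\lambda}(T_\lambda^2-4)^{-1/2}$ satisfy
\begin{equation}\label{eq:psi}
D^i\psi_\lambda=P_{i,\lambda}(T_\lambda^2-4)^{-1/2}.
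\end{equation}

Let $j\leq|\Lambda'|$ be the first index for which the vector
$(P_{j,\lambda})_\lambda$ is a linear combination over $\C(t)$ of the earlier
ones. Cramer's rule gives polynomials $c_0,\dots,c_j$ of degree $O(m^7)$, with
$c_j\neq0$, such that $\sum_ic_iP_{i,\lambda}=0$ for all $\lambda$. Then
$\sum_ic_if_i$ is a polynomial of degree $O(m^7)$. It vanishes at $t=0$ to
order greater than $C_1m^7-j$, so it is zero when $C_1$ is large enough.

Thus $f_0$ is annihilated by the operator $\sum_ic_iD^i$, which has order $j$.
By \eqref{eq:psi} the same holds for every $\psi_\lambda$. Moreover, the
matrix $(D^i\psi_\lambda)_{i<j}$ has rank $j$, by the choice of $j$. So the
$\psi_\lambda$ span the space of solutions, and $f_0$ is algebraic.
\end{proof}

\begin{lemma}\label{lem:monodromy}
If $x$ occurs in $T_1$ and $\partial_x^eF$ is algebraic on the generic line,
then $k$ is even and $\gamma$ is a palindrome.
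\end{lemma}

The proof occupies \ref{step1}--\ref{step3}.

\begin{para}{Monodromy at infinity.}\label{step1}
On the generic line, the $\mu_\lambda$ generate a Galois extension of $\C(t)$.
Let $\Sigma$ be its compact Riemann surface. An element $\sigma$ of the Galois
group sends $\mu_\lambda$ to $\mu_\lambda^{\chi_\lambda(\sigma)}$, where
$\chi_\lambda$ is a character with values $\pm1$. Since
$\mu_\lambda+\mu_\lambda^{-1}=T_\lambda$, the zeros and poles of $\mu_\lambda$
all lie over $t=\infty$. Fix a point $p$ over $\infty$, and put
$n_\lambda=\ord_p\mu_\lambda$. Then $|n_\lambda|$ is $\deg T_\lambda$ times
the ramification index at $p$, so it is nonzero. The other points over
$\infty$ are the Galois conjugates of $p$, and the orders there are
$\chi_\lambda(\sigma)n_\lambda$. As $\mu_\lambda$ has both zeros and poles,
$\chi_\lambda$ is nontrivial.

By \eqref{eq:log} and the hypothesis, the function
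$\sum_{\lambda\in\Lambda'}\lambda^k(\log\mu_\lambda)\,\partial_x^eB_\lambda$
is algebraic on the generic line. Continue it around a point over $\infty$,
enough times for it to return to its original branch. This gives
$\sum_\lambda\lambda^k\chi_\lambda(\sigma)n_\lambda\,\partial_x^eB_\lambda=0$
for every $\sigma$. By orthogonality of characters,
\begin{equation}\label{eq:class}
\sum_{\chi_\lambda=\chi_1}\lambda^kn_\lambda\,\partial_x^eB_\lambda=0
\qquad\text{on the generic line.}
\end{equation}
\end{para}

\begin{para}{Only $\lambda=\pm1$ contribute.}\label{step2}
Suppose $\chi_\lambda=\chi_1$. Then $\mu_\lambda^{n_1}\mu_1^{-n_\lambda}$ has
no zeros or poles on $\Sigma$, so it is constant. It is conjugate to its own
inverse, so it equals $\pm1$. Hence
$$
\tr W_\lambda^{2n_1}=\tr W_1^{2n_\lambda}.
$$
This holds at $\mathbf a$, and therefore identically in all the variables. The
two sides are nonconstant polynomials in $T_\lambda$ and in $T_1$
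respectively, so $T_\lambda$ and $T_1$ involve the same variables.

Let $H^\circ$ be the set of nonzero heights in $w^\circ$. It is finite, and it
is nonempty by Lemma~\ref{lem:core}. By \ref{matrices}, what we have just
proved implies $H^\circ\subset H^\circ/\lambda$. This forces $\lambda=\pm1$.
\end{para}

\begin{para}{The palindrome condition.}\label{step3}
We first observe that if $M$ is a matrix of polynomials over the field of
coefficients of the $W_\lambda$, and $\partial_x^e\big(M/\sqrt{T_1^2-4}\big)$
vanishes on the generic line, then $M=0$. Indeed, this derivative is such a
matrix divided by $(T_1^2-4)^{e+1/2}$, so it vanishes identically. Thus
$M/\sqrt{T_1^2-4}$ is a polynomial in $x$, for generic values of the other
variables. If $M\neq0$, then $T_1^2-4$ is the square of a polynomial $P(x)$.
The equation $(T_1-P)(T_1+P)=4$ would then make $T_1$ independent of $x$.

It follows that \eqref{eq:class} cannot consist of the term $\lambda=1$ alone,
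since $W_1\neq W_1^{-1}$. So $\chi_{-1}=\chi_1$. As $\deg T_{-1}=\deg T_1$, we
may replace $\mu_{-1}$ by its inverse if necessary and assume $n_{-1}=n_1$.
Then $\mu_{-1}/\mu_1=\pm1$, as in \ref{step2}. Both traces equal $2$ at $t=0$,
so the sign is $+$, and $T_{-1}=T_1$. Now \eqref{eq:class} and the observation
give
$$
W_1-W_1^{-1}+(-1)^k\big(W_{-1}-W_{-1}^{-1}\big)=0 .
$$
We also have $W_1+W_1^{-1}=W_{-1}+W_{-1}^{-1}$, both sides being the scalar
$T_1$.

If $k$ is odd, then $W_1=W_{-1}$, so $w_1=w_{-1}$. By \ref{syllables} this
says $v_i=-v_i$, which is absurd. So $k$ is even, and $w_1=w_{-1}^{-1}$. The
right-hand side is the corner word of $(v_m,\dots,v_1)$, and hence $\gamma$ is
a palindrome.
\end{para}

This completes the proof of Lemma~\ref{lem:monodromy} and of
Theorem~\ref{thm:main}.

\subsection{The exact value of $n_2$}

\begin{cor}\label{cor:exact}
For $m\geq2$ and $n_1\geq Cm^{23}$,
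$$
n_2(n_1,m)=\begin{cases}n_1+1&\text{if $n_1$ is even and $m$ is odd,}\\
n_1&\text{otherwise.}\end{cases}
$$
\end{cor}

\begin{proof}
The polygon $(X,Y,X,\dots,Y,X)$ is a reduced palindrome for every odd $m$. For
even $m$ there is none, since its two middle edges would be equal. Now apply
Theorem~\ref{thm:main}.
\end{proof}

\section{Arbitrary levels}

\subsection{Gaps}

\begin{theorem}\label{thm:gap}
The log-signature of a reduced polygon with $m\geq2$ edges does not vanish at
$2m$ consecutive levels. For $m\geq3$ and all $n_1\geq1$,
$$
\max\big(n_1,\lfloor m/2\rfloor+1\big)\ \leq\ n_2(n_1,m)\ \leq\ n_1+2m-1 .
$$
\end{theorem}

\begin{proof}
The lower bound follows from the example in \ref{ex:parabola}, and the upper
bound restates the first assertion. To prove that assertion we may assume
$V=\R^2$, and by Lemma~\ref{lem:lasso} we may assume that $\gamma$ is not a
lasso.

Suppose $L_k=0$ for $n\leq k<n+2m$, where $n\geq1$. In the plane development,
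$$
L(t)=P(t)+O(t^{n+2m}),\qquad\deg P<n .
$$
The commutator $[P,W]$ has degree less than $n+2m$. It is $O(t^{n+2m})$
because $L$ commutes with $W=e^L$. So it is zero. Next,
$\tr(W^jL')=\tr(W^{j-1}W')$ for every integer $j$: for $j\neq0$ both sides
equal $(\tr W^j)'/j$, and for $j=0$ both are zero. For $j=-1,0,1$, the
difference $\tr(W^jP')-\tr(W^{j-1}W')$ is therefore $O(t^{n+2m-1})$, and it
has degree at most $n+2m-2$. So
\begin{equation}\label{eq:traces}
\tr(W^jP')=\tr(W^{j-1}W')\qquad(j=-1,0,1).
\end{equation}

The commuting matrices $P$ and $W$ can be made triangular simultaneously over
a finite extension of $\C(t)$. Let $p_i$ and $\mu_i$ be their diagonal
entries. Differentiating the change of basis adds a commutator with $P$ to
$P'$ and a commutator with $W$ to $W'$, and neither affects
\eqref{eq:traces}. Hence
$$
\sum_{i=1}^3\mu_i^j\big(p_i'-\mu_i'/\mu_i\big)=0\qquad(j=-1,0,1).
$$
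By the Vandermonde determinant, the sum of $p_i'-\mu_i'/\mu_i$ vanishes over
each set of equal eigenvalues $\mu_i$. So for each eigenvalue $\mu$, the form
$d\mu/\mu$ is the differential of an algebraic function, and has no residues.
Then $\mu$ has no zeros or poles, and is constant. This makes $\tr W$
constant, contradicting Lemma~\ref{lem:trace}.
\end{proof}

\subsection{The first nonzero level}

For $n_1=1$ one gains a factor of two from the familiar fact that the trace is
stationary at the identity of $\mathrm{SL}_n$.

\begin{prop}\label{prop:depth}
A reduced polygon with $m\geq2$ edges has depth at most $m$. A reduced axis
polygon with $m\geq2$ edges has depth at most $\lfloor m/2\rfloor$, and this
value is attained for every $m$.
\end{prop}

\begin{proof}
A lasso has depth $1$. Otherwise, let $d$ be the depth, so that $W=1+O(t^d)$.
Expanding the equation $\det W=1$ gives $\tr(W-1)=O(t^{2d})$. By
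Lemma~\ref{lem:trace}, $2d\leq2m$ in general, and $2d\leq m$ for axis
polygons. That the second bound is attained is clear for $m=2,3$, and is shown
in \ref{ex:Uhrig} for $m\geq4$.
\end{proof}

\section{Examples}\label{sec:examples}

\subsection{Trigonometric polygons}

Yang and Liu \cite{YL} proved the cancellation in Uhrig's sequence by a
trigonometric change of variable and an induction on Fourier modes. The
following lemma carries out such an induction on a product with finitely many
factors.

\begin{lemma}\label{lem:rotation}
Give $X$ and $Y$ positive integer weights, let $M\geq2$, and work with tensor
series modulo terms of weight at least $M$. Let $\Phi(\theta)$ be a series
with constant term $1$, whose part of weight $k$ is a trigonometric polynomial
of degree at most $k$. If $\Phi(-\theta)=\Phi(\theta)^{-1}$, then, with
$\varepsilon=\pi/M$,
$$
\Phi(\theta)\,\Phi(\theta+2\varepsilon)\cdots
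\Phi\big(\theta+2(M-1)\varepsilon\big)=1 .
$$
\end{lemma}

\begin{proof}
We construct a series $G(\theta)$ of the same kind, even in $\theta$, such
that the defect
$$
K(\theta)=G(\theta-\varepsilon)\,\Phi(\theta)\,G(\theta+\varepsilon)^{-1}
$$
equals $1$. The product then telescopes to $1$, since $G$ has period $2\pi$.

Start with $G=1$, and suppose that $K-1$ vanishes in weights less than $k$,
where $k<M$. Since $G$ is even, $K(-\theta)=K(\theta)^{-1}$. So the part of
weight $k$ of $K$ is odd, say $\sum_{j=1}^kK_j\sin j\theta$. Subtracting
$\sum_jK_j\cos j\theta/(2\sin j\varepsilon)$ from $G$ removes this part. The
denominators are nonzero because $j<M$.
\end{proof}

\begin{para}{Uhrig's staircases.}\label{ex:Uhrig}
Give both letters weight $1$, and take
$$
\Phi(\theta)=e^{\frac12\sin(\theta-\varepsilon)Y}\,e^{\sin(\theta)X}\,
e^{\frac12\sin(\theta+\varepsilon)Y}.
$$
Put $a_j=\sin(\theta+j\varepsilon)$, with $0<\theta<\varepsilon$. The product
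in Lemma~\ref{lem:rotation} is conjugate to the signature of
$$
(a_0X,\ a_1Y,\ a_2X,\ \dots,\ a_{2M-1}Y).
$$
This is a reduced axis polygon with $2M$ edges and depth at least $M$.
Starting it in the middle of an edge gives one with $2M+1$ edges and the same
depth. For $\theta=\varepsilon/2$, the numbers $a_0,\dots,a_{M-1}$ are
proportional to the intervals between the pulses of Uhrig's sequence, and the
statement about the depth is the one proved in \cite{YL}.
\end{para}

\begin{para}{Polygons inscribed in a parabola.}\label{ex:parabola}
Let $M=m\geq3$. Give $X$ weight $1$ and $Y$ weight $2$, and take
$\Phi(\theta)=\exp(\sin(\theta)X+\sin(2\theta)Y)$. With
$\theta_j=\theta+2j\varepsilon$ and $0<\theta<\varepsilon$, we obtain the
polygon with edges
$$
\sin(\theta_j)\,\big(X+2\cos(\theta_j)Y\big),\qquad 0\leq j<m .
$$
It is reduced, because $\sin\theta_j\neq0$ and
$\cos\theta_j\neq\cos\theta_{j+1}$. By Lemma~\ref{lem:rotation}, every
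nonempty word of weight less than $m$ has coefficient zero in its signature.
This covers all nonempty words of length at most $m/2$, except $Y^{m/2}$ when
$m$ is even. But the coefficient of $Y^l$ is $1/l!$ times the $l$th power of
the coefficient of $Y$, which is zero. So the levels
$1,\dots,\lfloor m/2\rfloor$ all vanish.
\end{para}

\subsection{Recovering a polygon from its signature}

\begin{cor}
Let $m\geq2$. Among reduced polygons with at most $m$ edges, each is
determined by the first $2m$ levels of its signature, and $m$ levels do not
suffice. Among reduced axis polygons with at most $m$ edges, each is
determined by the first $m$ levels, and $m-1$ levels do not suffice.
\end{cor}

\begin{proof}
Given two distinct reduced polygons, follow the first by the reverse of the
second. Cancel opposite edges at the junction, and then merge the two edges
there if they are collinear. The result is a nonempty reduced polygon with at
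most $2m$ edges, whose depth is the first level at which the two signatures
differ. Proposition~\ref{prop:depth} gives the upper bounds. For the lower
bounds, cut the polygons with $2m$ edges in \ref{ex:parabola} and
\ref{ex:Uhrig} into halves, and reverse the second half.
\end{proof}

\subsection{Outlook}

\begin{para}{The low levels.}
The results above do not give the exact value of $n_2(n_1,m)$ when $n_1$ is
small compared with $m$. Already for $n_1=1$ and $m\geq3$ they leave the range
$\lfloor m/2\rfloor+1\leq n_2(1,m)\leq m$. Similarly, we have made no attempt
to optimise the exponent in Theorem~\ref{thm:main}. By \ref{ex:parabola} the
threshold must exceed $m/2$, and we do not know whether a threshold linear in
$m$ is enough.
\end{para}

\end{document}
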